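# Reductive quotient singularities determine their representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prill proved that a finite linear group without pseudo-reflections is determined by its quotient singularity. We extend this to reductive groups. If two representations are 2-principal and have index greater than 1 for every simple factor, then every isomorphism of their quotients lifts equivariantly. The bound is sharp. It covers every irreducible representation of a simple group whose invariants do not form a polynomial ring, and it solves a problem of Schwarz. For 3-principal representations of any index we give a necessary and sufficient condition for lifting in terms of fourth cohomology.

## 1. Introduction

We work over $\mathbb C$. A *representation* $(V,G)$ is a reductive, possibly disconnected, subgroup $G\subset \mathrm{GL}(V)$. Put $R=\mathbb C[V]^G$, let $\pi:V\to Z=\operatorname{Spec}R$ be the quotient, and write $0=\pi(0)$. Primes refer to a second representation.

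A *lift* of $\phi:Z\to Z'$ is a map $\Phi:V\to V'$ with $\pi'\Phi=\phi\pi$. An *equivariant lift* is an invertible lift such that $\Phi(gv)=\sigma(g)\Phi(v)$ for an isomorphism $\sigma:G\to G'$. We study two questions: does $Z$ determine $(V,G)$, and do isomorphisms of quotients lift?

Let $V_{\rm pr}$ be the set of points with closed orbit and trivial stabilizer. Following Schwarz, call $V$ *$k$-principal* if $V\setminus V_{\rm pr}$ has codimension at least $k$. For finite groups, 2-principal means that there are no pseudo-reflections.

### Previous results

Lifting was known in the following cases.

* Finite groups without pseudo-reflections (Prill [Pr]).
* 2-principal representations with $G^0$ a torus (Schwarz [S14a, Theorem 1.12]; see [HSS] for a symplectic analogue).
* Multiples of the adjoint representation (Kuttler [Ku], completed in [S14a, S14b]).
* Algebraic isomorphisms for 4-principal representations containing $[\mathfrak g,\mathfrak g]$ [S14a, Theorem 1.13, Corollary 1.14].
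* Sufficiently many copies of the basic representations of the classical groups, $G_2$ and $\mathrm{Spin}_7$, and a few small $\mathrm{SL}_2$-modules, by explicit generators and relations [S14a, §4].

Schwarz also found counterexamples, and he left the question open even for irreducible representations of $\mathrm{SL}_2$ [S14a, Problem 4.11]. The obstacle, pointed out in [KR, §2], is that Prill's argument uses purity for finite covers, which fails for principal $G$-bundles.

### New results

Let $\mathfrak g_i$ be the simple ideals of $\mathfrak g$. The *index* $\ell_i(W)$ of a $G$-module $W$ [AVE] is defined by
$$\operatorname{tr}_W(x^2)=\ell_i(W)\operatorname{tr}_{\mathfrak g}(x^2)\qquad(x\in\mathfrak g_i).$$
Call $V$ **positive** if it is 2-principal and $\ell_i(V)>1$ for every $i$.

**Theorem A.** *Let $(V,G)$ and $(V',G')$ be positive.*

1. *Every isomorphism of formal, respectively analytic, germs $(Z,0)\to(Z',0)$ has a formal, respectively analytic, equivariant lift. In particular, if the germs are isomorphic, then a linear isomorphism $V\to V'$ carries $G$ onto $G'$.*
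2. *Every biholomorphism $\phi:Z\to Z'$ has a biholomorphic equivariant lift. If $\phi$ is algebraic, it also has a polynomial lift and is induced by an isomorphism of algebraic stacks $[V/G]\simeq[V'/G']$.*
3. *The group of graded automorphisms of $\mathbb C[V]^G$ is $N_{\mathrm{GL}(V)}(G)/G$.*

All the non-liftable examples in [S14a, Remark 1.11] have index exactly 1, and uniqueness of $(V,G)$ also fails at index 1 (§8).

The second theorem has no hypothesis on the index. If $V$ is 3-principal, the smooth locus of $Z$ is $Z_{\rm sm}=V_{\rm pr}/G$, and
$$H^4(Z_{\rm sm},\mathbb R)=H^4_G(V_{\rm pr},\mathbb R)=H^4(BG,\mathbb R).$$
This is the space of invariant quadratic forms on $\mathfrak g$ that are real on cocharacters. Let $\mathcal K$ be the cone of forms that are positive on nonzero real cocharacters. Since $Z$ is a cone, isomorphisms of analytic germs act on these cohomology groups.

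**Theorem B.** *Let $V$ and $V'$ be 3-principal. An isomorphism of analytic germs $\phi:(Z,0)\to(Z',0)$ has an equivariant lift if and only if $\phi^*\mathcal K'\cap\mathcal K\neq\emptyset$.*

Suppose that $G$ is connected and simple and $V$ is 3-principal. Then $\mathcal K$ is a half-line, so the liftable automorphisms of the germ form a subgroup of index at most two. Moreover, $2\operatorname{ch}_2(TZ_{\rm sm})$ is $\ell(V)-1$ times the Killing form. Hence all automorphisms lift unless $\ell(V)=1$.

**Corollary C.** *The following representations, taken modulo their kernels, are positive.*

1. *Every irreducible representation of a connected simple group whose ring of invariants is not a polynomial ring.*
2. *Every 2-principal representation of $\mathrm{SL}_2$ whose nontrivial part is not $3\mathbb C^2$ or $4\mathbb C^2$.*
3. *For a fixed connected semisimple group, all but finitely many representations whose irreducible summands are all faithful for $\mathfrak g$.*
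4. *Every 2-principal representation containing the adjoint module of $[\mathfrak g,\mathfrak g]$.*

Part 2 answers Schwarz's Problem 4.11 affirmatively.

**Corollary D.** *If $n\ge3$ and $d\ge5$, or $n=2$ and $d\ge7$, then the GIT moduli space of degree $d$ hypersurfaces in $\mathbb P^{n-1}$ has no nontrivial automorphisms.*

**Corollary E.** *Let $K\subset \mathrm O(W)$ and $K'\subset \mathrm O(W')$ be compact groups with positive complexifications. Every diffeomorphism $W/K\to W'/K'$ has a smooth equivariant lift.*

### Method

As in [Ku, S14a], an isomorphism of quotients gives a $G'$-bundle on an open subset of $V$, and we must extend it. The new tool is the second Chern character. Bogomolov's inequality, applied on both sides, gives each simple factor a nonnegative defect. Comparing the two descriptions of the tangent bundle of $Z$ shows that the sum of the defects, weighted by the numbers $\ell_i-1$, is at most zero. So the defects vanish, and this forces the bundle to extend.

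## 2. Preliminaries

An open set is *big* if its complement is an algebraic or analytic subset of codimension at least 2. By Hartogs' theorem, a map from a big open subset of a smooth space to an affine variety extends.

By Luna's slice theorem [Lu], $V_{\rm pr}$ is the preimage of a smooth open set $Z_{\rm pr}$, over which it is a principal $G$-bundle. If $V$ is 2-principal, then $Z_{\rm pr}$ is big, and so is the preimage in $V$ of every big open subset of $Z$. For a $G$-module $W$ put $E(W)=V_{\rm pr}\times^G W$. Define $E'$ likewise for $G'$-modules.

Let $X$ be a smooth variety or a complex manifold, and let $f:X\to Z'$ be a morphism with $f^{-1}(Z'_{\rm pr})$ big. For a $G'$-module $W$, let $W_f$ be the reflexive extension of $f^*E'(W)$. It is coherent, being the double dual of the pullback of the sheaf of covariants. Let $X^\circ$ be the locus where $V'_f$ is locally free.

**Lemma 2.1** (cf. [CS]). *The complement of $X^\circ$ has codimension at least 3. The bundle $f^*V'_{\rm pr}$ extends uniquely to a principal $G'$-bundle $P_f$ on $X^\circ$, and its projection to $V'$ extends to an equivariant map $s:P_f\to V'$. A point lies in $X^\circ$ if and only if $f$ lifts holomorphically to $V'$ near that point.*

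*Proof.* A reflexive sheaf on a smooth space is locally free outside codimension 3. The $G'$-structure on $V'_f$ is a section of a bundle with affine fibre $\mathrm{GL}(V')/G'$. This section and $s$ extend by Hartogs, as do isomorphisms between extensions. A local section of $P_f$ gives a local lift. Conversely, a local lift trivializes $V'_f$ on a big subset of a neighbourhood, hence on the whole neighbourhood. ∎

By uniqueness, these objects are equivariant for all symmetries of $f$.

Now let $V,V'$ be 2-principal and let $X$ be open in $V$ or in $V\times\mathbb C$. Suppose $f(v,t)=\phi_t(\pi(v))$, where the $\phi_t$ are local biholomorphisms from $Z$ to $Z'$. The set
$$X_1=\{v\in V_{\rm pr},\ f(v,t)\in Z'_{\rm pr}\}$$
is big. On $X^\circ$ put
$$M=\operatorname{coker}(\mathfrak g\otimes\mathcal O\xrightarrow{\xi\mapsto \xi v}V\otimes\mathcal O),\qquad M_f=\operatorname{coker}(\mathfrak g'_f\xrightarrow{\xi\mapsto\xi s}V'_f).$$
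Both maps are fibrewise injective on $X_1$. Thus $M$ and $M_f$ have projective dimension at most 1 and are locally free in codimension 1, so they are torsion-free.

**Lemma 2.2.** *There is a canonical injection $M\to M_f$ on $X^\circ$, which is an isomorphism on $X_1$.*

*Proof.* Take a local section $u$ of $P_f$ and differentiate $su$ in the $V$-directions. This gives a map $V\otimes\mathcal O\to M_f$ that is independent of $u$. On $X_1$ we have $M=\pi^*TZ$ and $M_f=f^*TZ'$, and the map is $d\phi_t\circ d\pi$. Since both sheaves are torsion-free, the map factors through an injection of $M$. ∎

For a principal bundle, $2\operatorname{ch}_2$ of the vector bundle associated with a module $W$ is the characteristic class of the quadratic form $\operatorname{tr}_W(x^2)$. Removing a subset of complex codimension at least 3 from a manifold does not change $H^4$, ordinary or equivariant. Therefore $\operatorname{ch}_2(W_f)$ *depends linearly on the form $\operatorname{tr}_W(x^2)$*.

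**Lemma 2.3.** *Let $\Delta$ be a real function on the modules of a connected reductive group. Suppose that $\Delta(W)$ depends linearly on $\operatorname{tr}_W(x^2)$ and vanishes when $\dim W=1$. Then $\Delta(W)=\sum_i\ell_i(W)\Delta(\mathfrak g_i)$.*

*Proof.* The form $\operatorname{tr}_W(x^2)-\sum_i\ell_i(W)\operatorname{tr}_{\mathfrak g_i}(x^2)$ comes from the abelianization. It is therefore a linear combination of squares of characters. ∎

From now on $\mathbb T=\mathbb C^*$.

## 3. Vector fields lift

**Proposition 3.1.** *If $V$ is positive or 3-principal, then every derivation of $R$ is induced by an invariant vector field on $V$, and $Z_{\rm sm}=Z_{\rm pr}$.*

The 3-principal case is due to Schwarz [S13].

*Proof.* A derivation $\delta$ gives a section of $M$ over $V_{\rm pr}$, hence a section of $M^{**}$ over $V$. Let $S$ be the support of its class in $M^{**}/M$. If $\operatorname{codim}S\ge3$, then $H^1(V\setminus S,\mathcal O)=0$. So $\delta$ lifts to a vector field on $V\setminus S$, which we extend to $V$ and average. This settles the 3-principal case.

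Let $V$ be positive. Since $V_{\rm pr}/G^0\to Z_{\rm pr}$ is étale, $\delta$ extends to $\mathbb C[V]^{G^0}$. We may thus assume that $G$ is connected and nontrivial. By 2-principality, a nontrivial cocharacter has at least two positive and two negative weights on $V$. Hence $\dim V\ge4$.

We may assume that $\delta$ is homogeneous of degree $d$. For small $\varepsilon$, the map $f(v,t)=\exp(t\delta)\pi(v)$ is holomorphic on
$$X=\{(v,t):v\ne0,\ |t|\,\|v\|^d<\varepsilon\}.$$
It is equivariant for the $\mathbb T$-action $c(v,t)=(cv,c^{-d}t)$. The quotient $\bar X=X/\mathbb T$ is a disc bundle over $\mathbb P=\mathbb P(V)$, so $H^4(\bar X,\mathbb R)=H^4(\mathbb P,\mathbb R)=\mathbb R$. We shrink $\varepsilon$ slightly and use Chern characters of coherent analytic sheaves as in [AH].

For a $G\times\mathbb T$-module $W$, the sheaf $W_f$ descends to a reflexive sheaf on $\bar X$. Its restriction to the divisor $\mathbb P$ is torsion-free. On a big open subset of $\mathbb P$ it agrees with the vector bundle $\bar W=(V\setminus0)\times^{\mathbb T}W$. So it is a subsheaf of $\bar W$, and
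$$\Delta(W):=\operatorname{ch}_2(\bar W)-\operatorname{ch}_2(W_f)|_{\mathbb P}\ \ge 0$$
is the degree of the codimension 2 cycle of the quotient sheaf. If $\dim W=1$, then $W_f$ is invertible, so $\Delta(W)=0$. Hence Lemma 2.3 applies.

By Lemma 2.2, $\operatorname{ch}_2(M_f)-\operatorname{ch}_2(M)$ is the class of an effective codimension 2 cycle supported on $(X\setminus X_1)/\mathbb T$. This set meets $\mathbb P$ in codimension at least 2 in $\mathbb P$. So the cycle meets $\mathbb P$ properly, and its class is nonnegative. Letting $\mathbb T$ act on $V$ by scalars and trivially on $\mathfrak g$, we get
$$0\le\Delta(\mathfrak g)-\Delta(V)=-\sum_i(\ell_i(V)-1)\Delta(\mathfrak g_i).$$
Thus every $\Delta(\mathfrak g_i)$ vanishes, and $\Delta(V)=0$.

It follows that, for $v_0$ outside a subset of codimension at least 3, the fibre dimension of $V_f$ at $(v_0,0)$ equals its rank. By Lemma 2.1, $f$ has a lift $F$ near such a point. By Hartogs, $F(v,0)=g(v)v$ for a holomorphic $G$-valued function $g$, so we may assume $F(v,0)=v$. Then $\partial_tF(v,0)$ lifts $\delta$ near $v_0$. Hence $\operatorname{codim}S\ge3$, as required.

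Finally, let $Gv$ be a closed orbit over a smooth point, with stabilizer $H$. Invariant vector fields take values in $V^H$ at $v$, and their images span $T_{\pi(v)}Z$. So $\pi|_{V^H}$ is dominant. Then $V^H$ meets $V_{\rm pr}$, and $H=1$. ∎

## 4. Three reductions

In this section each of $V,V'$ is positive or 3-principal.

**Lemma 4.1.** *Let $\phi:Z\to Z'$ be biholomorphic. If $f=\phi\pi$ lifts near every point of $V$, then $\phi$ has a biholomorphic equivariant lift.*

*Proof.* The bundle $P_f$ is defined on all of $V$ and is $G$-equivariant. It has a holomorphic connection because $V$ is Stein. Averaging over a maximal compact subgroup makes the connection $G$-invariant.

Choose $u_0$ in the fibre over $0$, and define a homomorphism $\sigma:G\to G'$ by $gu_0=\sigma(g)^{-1}u_0$. Parallel transport of $u_0$ along rays gives a holomorphic section $u$. Then $\Phi=su$ is a lift with $\Phi(gv)=\sigma(g)\Phi(v)$.

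The rule $g'\Phi(v)\mapsto g'\sigma(G)$ defines an equivariant map $V'_{\rm pr}\to G'/\sigma(G)$. The target is affine, so the map extends to $V'$. The image of $0$ is a fixed point, so $\sigma$ is onto.

Let $K=\ker\sigma$. The induced map $V/\!/K\to V'$ restricts to a biholomorphism $V_{\rm pr}/K\to V'_{\rm pr}$, whose inverse extends by Hartogs. So $V/\!/K\simeq V'$ is smooth. But $(V,K)$ is again positive or 3-principal. By Proposition 3.1 the origin has trivial stabilizer in $K$, that is, $K=1$. ∎

**Lemma 4.2.** *If an analytic isomorphism $\phi:(Z,0)\to(Z',0)$ has a formal equivariant lift, then it has a biholomorphic equivariant lift $\pi^{-1}(B)\to\pi'^{-1}(\phi B)$ for some neighbourhood $B$ of $0$.*

*Proof.* Let $\Phi_1,\dots,\Phi_r$ generate the $R$-module of $\sigma$-equivariant polynomial maps $V\to V'$, and let $p_j$ generate $R'$. The formal lift is $\sum a_i\Phi_i$ with $a_i\in\hat R$. The equations
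$$p_j\Big(\sum a_i\Phi_i\Big)=\phi^*p_j$$
are polynomial in the $a_i$, with coefficients in the analytic local ring of $Z$. By Artin's approximation theorem [Ar] they have a convergent solution. The resulting lift is an isomorphism of principal bundles over $B\cap Z_{\rm pr}$. Its inverse extends by Hartogs. ∎

Call an algebraic isomorphism $Z\to Z'$ *homogeneous* if it is $\mathbb T$-equivariant for actions of the following kind: $t\in\mathbb T$ acts on $V$ by the scalar $t^m$ with $m>0$, and $\mathbb T$ acts linearly on $V'$, commuting with $G'$. The weights on $V'$ need not be equal or positive.

**Lemma 4.3.** *Every formal isomorphism $\phi:(Z,0)\to(Z',0)$ factors as $\psi\phi_1$, where $\phi_1$ is homogeneous and $\psi$ is induced by a $G'$-equivariant formal automorphism of $(V',0)$.*

*Proof.* Transport the Euler derivation of $\hat R$ to a derivation $e$ of $\hat R'$. We have $\operatorname{Der}\hat R'=\hat R'\otimes_{R'}\operatorname{Der}R'$, so Proposition 3.1 lifts $e$ to an invariant formal vector field $\eta$ on $V'$. The vector $\eta(0)$ is $G'$-fixed. It is killed by all invariant linear forms, because $e$ preserves the maximal ideal. So $\eta(0)=0$.

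Take the Jordan decomposition of $\eta$ on the finite jet spaces. Since $e$ is semisimple, we may replace $\eta$ by its semisimple part. Choose, compatibly on all jet spaces, a complement to $\mathfrak m^2$ in $\mathfrak m$ that is stable under $G'$ and $\eta$. This gives an equivariant formal change of coordinates after which $\eta$ is a semisimple linear map $a\in\operatorname{End}(V')^{G'}$. Let $\phi_1$ be $\phi$ in these coordinates.

The eigenspaces of $a$ in $\hat R'$ correspond to the graded pieces of $R$, so they are finite-dimensional. They are stable under taking homogeneous components, so they lie in $R'$. They span $R'$ because $a$ is linear and semisimple. Thus $\phi_1$ is algebraic.

Apply a $\mathbb Q$-linear projection $\mathbb C\to\mathbb Q$ to the eigenvalues of $a$ on $V'$. This does not change the action on $R'$, where the eigenvalues are integers. A positive multiple $ma$ then integrates to the required $\mathbb T$-action. ∎

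## 5. Graded sheaves

Let $A$ be a vector space on which $\mathbb T$ acts with positive weights. In this section sheaves and their maps are $\mathbb T$-equivariant. We identify a vector bundle on a big invariant open set with its reflexive extension.

Let $\mathcal O(c)$ be the trivial line bundle with weight $c$ on the fibre. In $H^*_{\mathbb T}(A,\mathbb R)=\mathbb R[h]$ write
$$\operatorname{ch}_1\mathcal F=(\deg\mathcal F)\,h,\qquad 2\operatorname{ch}_2\mathcal F=q(\mathcal F)\,h^2,$$
normalized so that $\deg\mathcal O(c)=c$ and $q(\mathcal O(c))=c^2$. Torsion sheaves have $\deg\ge0$. A sheaf supported in codimension at least 2 has $q\ge0$, with equality only if it is supported in codimension at least 3.

The slope $\deg/\operatorname{rank}$ gives each torsion-free sheaf a functorial Harder–Narasimhan (HN) filtration.

**Lemma 5.1.** *HN filtrations are compatible with tensor products at the generic point. If $\mathcal F$ is reflexive, with HN slopes $\mu_1,\dots,\mu_r$ counted with multiplicity, then*
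$$q(\mathcal F)\le\sum_k\mu_k^2.$$
*If the slopes are integers and equality holds, then $\mathcal F$ is locally free.*

*Proof.* Let $w_1,\dots,w_N$ be the weights of $A$, and pull back by the finite flat Galois map $(x_i)\mapsto(x_i^{w_i})$. This preserves $\deg$, $q$ and reflexivity. It also preserves HN filtrations, which are unique and therefore descend. So we may assume that all weights are 1.

If $N\le2$, reflexive sheaves are sums of line bundles and the claims are clear. Otherwise we work on $\mathbb P^{N-1}$. There, tensor products of semistable sheaves are semistable modulo torsion [HL, Theorem 3.1.4]. By Bogomolov's inequality [HL, Theorem 7.3.1], each HN quotient $\mathcal G$, of slope $\mu$, satisfies
$$q(\mathcal G)\le q(\mathcal G^{**})\le \mu^2\operatorname{rank}\mathcal G.$$

Suppose equality holds and the slopes are integers. Then $\mathcal G=\mathcal G^{**}$ outside codimension 3, and $\mathcal G^{**}(-\mu)$ is reflexive and semistable with $\operatorname{ch}_1=\operatorname{ch}_2=0$. By Simpson [Si, Theorem 2], such a sheaf is an iterated extension of stable vector bundles with vanishing Chern classes. These bundles are flat [UY], hence trivial on $\mathbb P^{N-1}$.

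So $\mathcal F$ is an iterated extension of trivial bundles on the complement in $\mathbb C^N$ of a set of codimension at least 3. On that complement $H^1(\mathcal O)=0$, so $\mathcal F$ is free there. By reflexivity it is free on $\mathbb C^N$. ∎

## 6. Homogeneous isomorphisms

**Proposition 6.1.** *A homogeneous isomorphism $\phi:Z\to Z'$ has a biholomorphic equivariant lift in each of the following cases:*

*(a) $V$ and $V'$ are positive;*

*(b) $V$ and $V'$ are 3-principal and $\phi^*\mathcal K'\cap\mathcal K\ne\emptyset$.*

*Proof.* By Lemma 4.1, it suffices to show that $f=\phi\pi$ lifts near every point. Identify $Z$ with $Z'$, and put $U=Z_{\rm sm}=Z_{\rm pr}=Z'_{\rm pr}$.

Both $V_{\rm pr}/G^0$ and $V'_{\rm pr}/G'^0$ are finite universal covers of $U$. An isomorphism between these covers is algebraic, and it is $\mathbb T$-equivariant because $\mathbb T$ is connected. Taking global functions gives a homogeneous isomorphism $V/\!/G^0\simeq V'/\!/G'^0$ over $\phi$, for which (a) or (b) still holds. So we may assume that $G$ and $G'$ are connected.

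We allow $G\times\mathbb T$-modules as arguments of $E$, and $G'\times\mathbb T$-modules as arguments of $E'$. The results are $\mathbb T$-equivariant bundles on $U$. The group $\mathbb T$ acts trivially on the Lie algebras.

We want to apply Lemma 5.1 on both sides, but the weights on $V'$ may not be positive. Steps 1–3 construct a positively graded substitute $A\subset V'$.

**Step 1. The canonical reduction.** For a $G'$-module $W$, the HN filtration of $\pi^*E'(W)$ on $V$ is $G$-invariant by uniqueness. It therefore descends to $U$. Pulling it back to $V'$ gives a filtration of $W\otimes\mathbb C(V')$ that is functorial in $W$ and compatible with direct sums and tensor products. After replacing $\mathbb T$ by a finite cover, the slopes for a faithful module are integers, and hence all slopes are.

Such a filtered fibre functor is split by a cocharacter (Deligne; see [Zi, Theorem 1.3]). Choose a cocharacter $\lambda$ of $G'$ in its conjugacy class. Let $Q=L\ltimes Q_u$ be the parabolic subgroup on whose Lie algebra $\mathfrak q$ the weights of $\lambda$ are nonnegative, with $L$ the centralizer of $\lambda$. The filtration defines a $G'$-equivariant, $\mathbb T$-invariant rational map
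$$\rho:V'\dashrightarrow G'/Q.$$
Its domain of definition $\Omega$ is big. We have $\Omega=G'\times^QY$, where $Y=\rho^{-1}(eQ)$ is smooth and irreducible.

Put $\nu(t)=(\lambda(t),t)\in G'\times\mathbb T$. For a $G'\times\mathbb T$-module $W$, let $W_c$ be the $\nu$-weight space of weight $c$. A general point $y\in Y$ identifies the fibre of $E'(W)$ at $\pi'(y)$ with $W$, and identifies the HN step of slopes $\ge c$ with $W_{\ge c}$. In particular,
$$\text{the HN slopes of }\pi^*E'(W)\text{ are the }\nu\text{-weights of }W.\tag{1}$$

**Step 2. We have $Y=Y_0+V'_{>0}$, with $Y_0$ open in $V'_0$.** The tautological section of $E'(V')$ is $\mathbb T$-invariant, so it lies in the step of slopes $\ge0$. Thus $Y\subset V'_{\ge0}$, and each $y\in Y$ has a limit $y_0=\lim_{t\to0}\nu(t)y$ in $V'_0$.

We claim that $y_0\in Y$. Take $W=\bigwedge^{\dim Q_u}\mathfrak g'$. Its top weight space is a line with stabilizer $Q$, which gives an embedding $G'/Q\subset\mathbb P(W)$. Represent $\rho$ by a polynomial map $F:V'\to W$ with coprime components, so that $\Omega=\{F\ne0\}$. The map $F$ is unique up to a scalar. Hence it becomes $G'\times\mathbb T$-equivariant after we twist $W$ by a character.

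Now $F$ defines an invariant section of $E'(W)$ that generates the top HN step on a big open set. That step therefore has slope 0. By (1), the top weight of $W$ is 0. So $F(\nu(t)y)=F(y)$ for $y\in Y$, and $F(y_0)=F(y)\ne0$. This proves the claim.

The tangent space $T_{y_0}Y$ is the kernel of the $\nu$-equivariant map $d\rho:V'\to\mathfrak g'/\mathfrak q$. The target has negative weights, so the kernel contains $V'_{\ge0}$. Hence $Y$ is open in $V'_{\ge0}$. Since $Y$ is $\nu$-stable and contains its limits, it has the stated form.

**Step 3. The slice $A$.** The infinitesimal action $E'(\mathfrak g')\to E'(V')$, pulled back to $V$, preserves HN filtrations. Let $\mathcal C$ be the cokernel of the induced map on the quotients of slope 0. At a general $y\in Y$ this map is
$$\mathfrak l\to V'_0,\qquad \xi\mapsto\xi y_0.$$
Its source and target are semistable of slope 0, so $\deg\mathcal C\le0$.

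On the big open set $(Y\cap V'_{\rm pr})/Q\subset U$, the tangent space at $\pi'(y)$ is $V'_{\ge0}/\mathfrak qy$. This surjects onto $V'_0/\mathfrak ly_0$. So on a big open subset of $V$, the sheaf $\mathcal C$ is a quotient of $\pi^*TU$, and hence of $TV=\mathcal O(m)^{\dim V}$. This gives $\deg\mathcal C\ge m\operatorname{rank}\mathcal C$. Therefore $\operatorname{rank}\mathcal C=0$, which means that $L$ has an open orbit $Ly_0\subset Y_0$.

Fix such a point $y_0$, and put
$$A=y_0+V'_{>0},\qquad H=L_{y_0}\ltimes Q_u.$$
By Step 2, $G'\times^HA\to V'$ is an open immersion. In particular, $G'\times A\to V'$ is smooth. So restriction to $A$ is exact on $G'$-equivariant sheaves, and it does not decrease the codimension of closed $G'$-stable sets.

Through $\nu$, the group $\mathbb T$ acts linearly on $A$, with origin $y_0$ and positive weights. The map
$$p=\pi'|_A:A\cap V'_{\rm pr}\to U$$
is $\mathbb T$-equivariant and is a principal $H$-bundle over an open subset of $U$. The inclusion $A\subset V'$ gives trivializations
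$$p^*E'(W)=\bigoplus_cW_c\otimes\mathcal O(c).\tag{2}$$
Since $V'_{\rm pr}$ is big in $V'$, every $\mathbb T$-equivariant line bundle $\mathcal L$ on $U$ is $E'(\chi)$ for a character $\chi$ of $G'\times\mathbb T$. By (1) and (2),
$$\deg p^*\mathcal L=\deg\pi^*\mathcal L.\tag{3}$$

**Step 4. For a $G$-module $W$, the sheaf $\mathcal F=p^*E(W)$ on $A$ is semistable of slope 0.** The bundle $\pi^*E(W)$ is trivial, so $\deg\mathcal F=0$ by (3). Let $\mathcal S\subset\mathcal F$ be the top HN step. It is $L_{y_0}$-invariant, since that group commutes with $\nu$.

An element of $\operatorname{Lie}Q_u$ of weight $c>0$ acts on sections of $\mathcal F$. By the Leibniz rule it induces an $\mathcal O$-linear equivariant map $\mathcal S(c)\to\mathcal F/\mathcal S$. The source is semistable, with slope greater than every slope of the target, so this map vanishes. Thus $\mathcal S$ is $H$-invariant.

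It follows that $\mathcal S$ is the pullback of a saturated $\mathbb T$-invariant subsheaf $\mathcal S_1\subset E(W)$ on $U$. By (3),
$$\deg\mathcal S=\deg\pi^*\mathcal S_1\le0,$$
because $\pi^*\mathcal S_1$ is a subsheaf of a trivial bundle.

**Step 5. The defects vanish.** For modules $W$ of $G\times\mathbb T$ and $W'$ of $G'\times\mathbb T$, put
$$\Delta(W)=q(\pi^*E(W))-q(p^*E(W)),$$
$$\Delta'(W')=q(p^*E'(W'))-q(\pi^*E'(W')).$$
Both functions vanish on characters by (3), so Lemma 2.3 applies to both. Lemma 5.1 on $A$, with Step 4, gives $\Delta(\mathfrak g_i)\ge0$. Lemma 5.1 on $V$, with (1) and (2), gives $\Delta'(\mathfrak g'_j)\ge0$.

*Case (a).* Lemma 2.2 on $V$ gives
$$q(\pi^*E(V))-q(\pi^*E(\mathfrak g))\le q(\pi^*E'(V'))-q(\pi^*E'(\mathfrak g')).$$
Apply the same lemma on $V'$, with the roles reversed, and restrict to $A$. This gives
$$q(p^*E'(V'))-q(p^*E'(\mathfrak g'))\le q(p^*E(V))-q(p^*E(\mathfrak g)).$$
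Adding the two inequalities, we obtain
$$\sum_i(\ell_i(V)-1)\Delta(\mathfrak g_i)+\sum_j(\ell_j(V')-1)\Delta'(\mathfrak g'_j)\le0.$$
All the coefficients are positive, so all the defects vanish.

*Case (b).* The complements of $V_{\rm pr}$ in $V$ and of $A\cap V'_{\rm pr}$ in $A$ have codimension at least 3. So $\theta=p^*-\pi^*$ is a linear map $H^4_{\mathbb T}(U,\mathbb R)\to\mathbb Rh^2$. In degrees at most 4 we have $H^*_{\mathbb T}(U)=H^*(BG\times B\mathbb T)$. By (3), $\theta$ kills products of classes of degree 2. In particular it kills the kernel $hH^2_{\mathbb T}(U)$ of the surjection onto $H^4(U)$, and so it descends to $H^4(U)$.

Modulo such products, a class in $\mathcal K\cap\mathcal K'$ can be written both as $\sum_i 2b_i\operatorname{ch}_2E(\mathfrak g_i)$ and as $\sum_j 2b'_j\operatorname{ch}_2E'(\mathfrak g'_j)$, with all $b_i,b'_j>0$. Applying $\theta$ gives
$$\sum_ib_i\Delta(\mathfrak g_i)+\sum_jb'_j\Delta'(\mathfrak g'_j)=0.$$
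Again all the defects vanish.

In both cases $\Delta'(V')=0$. By (1) and (2), this is the equality case of Lemma 5.1 for $V'_f=\pi^*E'(V')$. So $V'_f$ is locally free on $V$, and $f$ lifts near every point by Lemma 2.1. ∎

The lift obtained fixes the origin, since $\Phi(0)$ is a $G'$-fixed point over $0$.

## 7. Proofs of the theorems

**Theorem A(1).** Lemma 4.3 and Proposition 6.1(a) give a formal equivariant lift. If $\phi$ is analytic, Lemma 4.2 gives an analytic one. The derivative of the lift at $0$ conjugates $G$ onto $G'$.

**Theorem A(2).** We first show that slice representations of positive representations are positive. Let $Gv$ be a closed orbit with stabilizer $H$, and write $V=\mathfrak gv\oplus N$ as an $H$-module. By the slice theorem, $(N,H)$ is 2-principal.

The index condition is equivalent to $\operatorname{tr}_V(\lambda^2)>\operatorname{tr}_{\mathfrak g}(\lambda^2)$ for every nontrivial cocharacter $\lambda$ of $G$. For a cocharacter of $H$,
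$$\operatorname{tr}_N(\lambda^2)-\operatorname{tr}_{\mathfrak h}(\lambda^2)=\operatorname{tr}_V(\lambda^2)-\operatorname{tr}_{\mathfrak g}(\lambda^2).$$
So $(N,H)$ is positive.

The map $n\mapsto\pi(v+n)$ identifies the germs $(N/\!/H,0)$ and $(Z,\pi(v))$. Apply part 1 to the slices over $\pi(v)$ and $\phi(\pi(v))$. It shows that $f=\phi\pi$, restricted to $v+N$, lifts near $v$. Since $G\times(v+N)\to V$ is a submersion at $(1,v)$, the map $f$ itself lifts near $v$.

The set of points near which $f$ lifts is open, is $G$-stable and contains every closed orbit. It is therefore all of $V$, and Lemma 4.1 applies.

If $\phi$ is algebraic, then $P_f$ is an algebraic bundle on $V$, and $(P_f,s)$ is a morphism $[V/G]\to[V'/G']$. The morphism obtained from $\phi^{-1}$ is inverse to it over the principal loci, and hence everywhere by Hartogs. The structure group of $P_f$ reduces to $G'^0$ because $V$ is simply connected. Principal bundles on affine space with connected reductive structure group are trivial [Ra]. A section of $P_f$ gives a polynomial lift.

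**Theorem A(3).** If $\phi$ is graded and $\Phi$ is an equivariant lift, then $d\Phi_0(v)=\lim_{t\to0}t^{-1}\Phi(tv)$ is a lift that normalizes $G$. A linear lift of the identity lies in $G$ by [S14a, Proposition 2.5(4)]. ∎

**Theorem B.** Suppose that $\phi$ has an equivariant lift. By Lemma 4.2, it identifies the two principal bundles over the smooth locus near $0$. Hence $\phi^*\mathcal K'=\mathcal K$.

Conversely, suppose that the cones meet, and write $\phi=\psi\phi_1$ as in Lemma 4.3. The automorphism $\psi=\phi\phi_1^{-1}$ is analytic and has a formal equivariant lift. By Lemma 4.2 it lifts analytically, so it preserves $\mathcal K'$. Therefore $\phi_1$ satisfies the hypothesis of Proposition 6.1(b). Both factors lift, so $\phi$ lifts. ∎

## 8. Applications and sharpness

**Proof of Corollary C.**

1. Such a representation is 2-principal by [S94] (see also [HS, §3]). In particular $\dim V>\dim G$. An irreducible module of a simple group with $\dim V>\dim G$ has index greater than 1 [AVE].
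2. The index of $S^d\mathbb C^2$ is $d(d+1)(d+2)/24$. Up to trivial summands, the modules of index at most 1 are therefore $S^2\mathbb C^2$ and $k\mathbb C^2$ with $k\le4$. Of these, $S^2\mathbb C^2$, $\mathbb C^2$ and $2\mathbb C^2$ are not 2-principal.
3. All but finitely many such modules are 2-principal [S14a, Theorem 1.2]. By the Casimir formula for the index, $\ell_i(V)\ge c\dim V$ for these modules, where $c>0$ depends only on $\mathfrak g$.
4. Here $\ell_i(V)\ge1$. If equality held, $\mathfrak g_i$ would act trivially on a complement of its adjoint module. Every stabilizer would then be infinite. ∎

**Proof of Corollary D.** Let $V$ be the space of forms of degree $d$. Let $G$ and $\Gamma$ be the images of $\mathrm{SL}_n$ and $\mathrm{GL}_n$ in $\mathrm{GL}(V)$. In the stated range $R$ is not a polynomial ring [KPV], so $V$ is positive. By Schur's lemma, and because $V$ is not self-dual for $n\ge3$, the normalizer of $G$ is $\Gamma$. By Theorem A(3), every graded automorphism of $R$ acts trivially on $\operatorname{Proj}R$.

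It remains to show that every automorphism of $\operatorname{Proj}R$ comes from a graded automorphism of $R$. We first check that $\Gamma$ acts freely on a big open subset of $V_{\rm pr}$. Stabilizers on $V_{\rm pr}$ are finite. So consider a nonscalar element $g=\operatorname{diag}(g_1,\dots,g_n)$ of finite order, and let $r$ be the number of pairs $i<j$ with $g_i\ne g_j$. The conjugacy class of $g$ has dimension $2r$.

For such a pair and any monomial $\mu$, at most one of $x_i\mu$ and $x_j\mu$ is fixed. The monomials $x_i^ax_j^{d-a}$ with $1\le a\le4$ therefore give at least $2r$ non-fixed monomials in all. If $n\ge3$, choose one such pair and a third index $k$. Taking $\mu=x_i^2x_jx_k^{d-4}$ and $\mu=x_ix_jx_k^{d-3}$ gives two more. If $n=2$ and $d\ge7$, at least $4=2r+2$ monomials are not fixed. In both cases $\operatorname{codim}V^g\ge2r+2$. There are only countably many such conjugacy classes, so the free locus is big.

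It follows that the class group of $\operatorname{Proj}R$ is the character group $\mathbb Z$ of $\Gamma$, and that $R$ is the section ring of the ample generator. Every automorphism fixes that generator, and so is induced by a graded automorphism of $R$. ∎

**Proof of Corollary E.** Schwarz proved that diffeomorphisms of an orbit space lift equivariantly if the complexified representation is 2-principal and all its graded automorphisms lift linearly [S14a, Theorem 1.17]. By Theorem A(3), this applies to $(W\oplus W',K\times K')$ and the diffeomorphism $(z,z')\mapsto(\phi^{-1}z',\phi z)$.

The lift sends $0$ to a fixed point $(w_0,w'_0)$, so it maps $W\times\{0\}$ onto $\{w_0\}\times W'$. It conjugates the pointwise stabilizer $K'$ of the first set onto the pointwise stabilizer $K$ of the second. Its restriction is therefore an equivariant lift of $\phi$. ∎

### Sharpness

Reflection groups show that 2-principality cannot be dropped. The condition $\ell_i>1$ cannot be weakened to $\ell_i\ge1$, for either conclusion.

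*Lifting fails at index 1.* The modules $(\mathbb C^n,\mathrm{SL}_n)$, $(\mathbb C^7,G_2)$ and $(\mathbb C^8,\mathrm{Spin}_7)$ have indices $1/(2n)$, $1/4$ and $1/5$. So Schwarz's non-liftable examples $2n\mathbb C^n$, $4\mathbb C^7$ and $5\mathbb C^8$ all have index 1.

A further example of index 1 is $(n\mathbb C^n\oplus n\mathbb C^{n*},\mathrm{SL}_n)$ with $n\ge3$, viewed as pairs of square matrices $(X,Y)$. The quotient is the hypersurface $\det C=bb'$, where $C=YX$, $b=\det X$ and $b'=\det Y$. Consider the involution that fixes $C$ and exchanges $b$ and $b'$. Modulo $G$, an element of the normalizer sends $(X,Y)$ to $(X\alpha,\beta Y)$ or to $(Y^{T}\alpha,\beta X^{T})$. The first kind does not exchange $b$ and $b'$, and the second does not fix $C$. So the involution does not lift. The case $k=\ell=n$ must therefore be excluded from [S14a, Theorem 1.10(1)].

*Uniqueness fails at index 1.* For $n\ge2$ and large $k$, let $\mathrm{SL}_{2n}\times\mathrm{SL}_n$ act on
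$$k\mathbb C^{2n}\oplus(\mathbb C^{2n}\otimes\mathbb C^n)\qquad\text{and}\qquad k\mathbb C^{2n}\oplus(\mathbb C^{2n*}\otimes\mathbb C^n).$$
Both are 2-principal, with index greater than 1 for $\mathrm{SL}_{2n}$ and index 1 for $\mathrm{SL}_n$. Their quotients are isomorphic by Grassmann duality. They are not conjugate, since only the first is isotypic under $\mathrm{SL}_{2n}$.

We do not classify the exceptions of index at most 1. Nor do we decide whether the lift in Theorem A(2) can be polynomial and equivariant at the same time [S14a, Remark 1.7].
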